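\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On increasing paths and sharp small set isoperimetry of Alon-Roichman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the square root from Naor's bound on the small set isoperimetry of Alon-Roichman graphs. The resulting dependence on the size of the set is optimal, and the bound holds for every transitive action of every finite group. We also show that small sets in a random Cayley graph of any finite group satisfy Harper's edge-isoperimetric inequality for the hypercube, with no error term. The proofs count increasing paths.
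\end{abstract}

\maketitle

\section{Introduction}

Graphs may have loops and parallel edges, $n\ge 4$ is the number of vertices, and $[k]=\{1,\ldots,k\}$. Logarithms are natural unless a base is indicated, and $\lesssim$ hides a universal constant.

Permutations $\pi_1,\ldots,\pi_k$ of an $n$-point set $V$ define a $2k$-regular graph $G$ on $V$, with an edge joining $x$ to $\pi_i(x)$ for each $(x,i)\in V\times[k]$. We call $G$ an {\em Alon-Roichman graph} if $\pi_1,\ldots,\pi_k$ are independent random permutations such that
\begin{equation}\label{eq:uniform}
\forall\, i\in[k],\ \forall\, x,y\in V,\qquad \Pr[\pi_i(x)=y]=\frac1n.
\end{equation}
The basic example is the {\em random Cayley graph} of a group $\Gamma$ of order $n$. Here $V=\Gamma$ and $\pi_i(x)=g_ix$, where $g_1,\ldots,g_k\in\Gamma$ are independent and uniform. The random Schreier graph of any transitive action of a finite group is another example.

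Write $E_G(S,V\setminus S)$ for the number of edges with exactly one endpoint in $S$. Its relative deviation from its mean is
$$
\Delta_G(S)\eqdef\left|\frac{E_G(S,V\setminus S)}{\frac{2k}{n}|S|(n-|S|)}-1\right|.
$$
The theorem of Alon and Roichman~\cite{AR94}, in the quantitative form of~\cite{LR04,LS04,CM08}, says that a random Cayley graph typically has $\Delta_G(S)\le\e$ for all $S$ once $k$ exceeds a constant multiple of $\e^{-2}\log n$. Naor~\cite{Nao12} showed that small sets do better when $\Gamma$ is Abelian. He asked whether commutativity is needed, and Sah, Sawhney and Zhao~\cite[Thm.~1.7]{SSZ} proved that it is not.

\begin{theorem}[Naor; Sah, Sawhney and Zhao]\label{thm:old}
There is a universal $C>0$ such that if $k\ge C\e^{-2}\log n$, then with probability at least $\frac12$ the random Cayley graph of a group of order $n$ satisfies
$$
2\le|S|\le\frac n2\implies\Delta_G(S)\le\e\sqrt{\frac{\log|S|}{\log n}}.
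$$
\end{theorem}

Our main result dispenses with both the square root and the group.

\begin{theorem}\label{thm:main}
There is a universal $C>0$ such that if $\e\in(0,1)$ and $k\ge C\e^{-2}\log n$, then with probability at least $1-\frac2n$ an Alon-Roichman graph satisfies
\begin{equation}\label{eq:main}
2\le|S|\le\frac n2\implies\Delta_G(S)\le\e\,\frac{\log|S|}{\log n}.
\end{equation}
\end{theorem}

In every Abelian group, subcubes spanned by the generators have $\Delta_G(S)\gtrsim k^{-1}\log|S|$; see Proposition~\ref{prop:lower}. Thus, for fixed $\e$ and $k=\lceil C\e^{-2}\log n\rceil$, the linear dependence on $\log|S|/\log n$ in~\eqref{eq:main} is the correct one. To describe the joint dependence on $k$ and $|S|$, put
$$
\kappa\eqdef2+\frac{k}{\log n}.
$$

\begin{theorem}\label{thm:profile}
If $1\le k\le n^{1/5}$, then with probability at least $1-\frac2n$ an Alon-Roichman graph satisfies, for all $S$ with $2\le|S|\le\frac n2$,
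\begin{equation}\label{eq:profile}
\Delta_G(S)\lesssim\frac{\log|S|}{k}\cdot\kappa^{\theta},\qquad\text{where}\quad\theta=\min\left\{\frac{\log|S|}{\log(n/k^3)},\frac12\right\}.
\end{equation}
\end{theorem}

The earlier bound~\cite{Nao12,SSZ} is $\Delta_G(S)\lesssim\sqrt{k^{-1}\log|S|}$. For $|S|\le n^{O(1/\log\kappa)}$, the estimate~\eqref{eq:profile} is the square of this, and it matches the subcube example. When $k\le\log n$ this range contains all sets. Hence, for such $k$, the condition $|S|\le e^{c\e^2k}$ under which \cite[Thm.~1.3]{Nao12} gives $\Delta_G(S)\le\e$ can be relaxed to $|S|\le e^{c\e k}$.

For Cayley graphs we also obtain the best constant. Harper's inequality~\cite{Har64} says that a subset $S$ of the hypercube spans at most $\frac12|S|\log_2|S|$ edges. In our normalization, in which involutions produce double edges, it is inequality~\eqref{eq:harper} below for the standard generators of $\mathbb F_2^k$.

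\begin{theorem}\label{thm:harper}
There is a universal $c>0$ with the following property. Let $k\ge1$ and let $\Gamma$ be any group of order $n$. With probability at least $1-n^{-1/2}$, in the random Cayley graph of $\Gamma$ every $S$ with $2\le|S|\le n^{c/\log\kappa}$ satisfies
\begin{equation}\label{eq:harper}
E_G(S,V\setminus S)\ge|S|\big(2k-2\log_2|S|\big),
\end{equation}
and, if $n$ is coprime to $6$,
\begin{equation}\label{eq:harper6}
E_G(S,V\setminus S)\ge|S|\big(2k-\log_2|S|\big).
\end{equation}
On the same event, for each size $2^j$ in this range with $j\le k$, equality is attained in~\eqref{eq:harper} if $\Gamma=\mathbb F_2^d$, and in~\eqref{eq:harper6} if $\Gamma$ is Abelian of order coprime to $6$.
\end{theorem}

The range of sizes in~\eqref{eq:harper} is optimal up to the value of $c$, again by Proposition~\ref{prop:lower}. It shrinks to bounded sets when $k$ is a power of $n$. A loss in the constant buys a range that does not shrink.

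\begin{theorem}\label{thm:large k}
For $0<\alpha<\beta<1$ there is $c=c(\alpha,\beta)>0$ with the following property. If $k\le n^\alpha$, then with probability at least $1-4n^{-(\beta-\alpha)/2}$ the random Cayley graph of any group of order $n$ satisfies
$$
2\le|S|\le e^{c\sqrt{\log n}}\implies E_G(S,V\setminus S)\ge|S|\left(2k-\frac{2\log_2|S|}{1-\beta}\right).
$$
\end{theorem}

These results do not determine the order of $\Delta_G(S)$ for large sets when $\kappa\to\infty$. In particular, we do not know whether the factor $\kappa^\theta$ in~\eqref{eq:profile} can be removed for all $|S|\le\sqrt n$. It is natural to guess that random Cayley graphs satisfy $\Delta_G(S)\le(\log n)^{O(1)}\big(1/k+\sqrt{|S|/(nk)}\big)$ for all $|S|\le n/2$. Applied to independent sets, this would give Alon's conjecture on the independence number of sparse random Cayley graphs; see~\cite{AP25} for that conjecture and progress on it.

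\subsection{Increasing paths and small set expansion}

The proofs of Theorem~\ref{thm:old} in~\cite{Nao12,SSZ} pass through Schatten norms of the adjacency matrix. We use the spectrum only for sets of size at least $n^{1/100}$. For smaller sets we work directly with
$$
D(S)\eqdef\frac1{|S|}\sum_{i=1}^k|S\cap\pi_i(S)|,
$$
which is half the average degree of the graph induced on $S$. With $s=|S|$ we have
\begin{equation}\label{eq:identity}
E_G(S,V\setminus S)=2s\big(k-D(S)\big)\qquad\text{and}\qquad\Delta_G(S)=\frac{|D(S)-ks/n|}{k(1-s/n)}.
\end{equation}

If $D(S)$ is large then $S$ contains many short paths, and so many of them share their endpoints. Such coincidences are unlikely among random permutations. This scheme is familiar from the Moore bound. The closest version that we know counts rainbow paths to show that a properly edge-colored graph on $s$ vertices, whose average degree is a large multiple of $\log s$, has a closed walk of length $O(\log s)$ on which some color appears exactly once. It is due to Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov~\cite{HKMMS}, and is a variant of a result of Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV07}. For Abelian groups, their lemma and a union bound would give $D(S)\lesssim\log|S|$ in the range of Theorem~\ref{thm:harper}. For general groups that union bound runs over $(2k)^r$ words of length $r$, and it stops at $|S|=n^{O(1/\log k)}$, short of what Theorem~\ref{thm:main} needs.

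We count only paths along which the indices of the permutations increase. They correspond to just $2^r\binom kr$ words. That they remain plentiful in $S$ follows by applying random sampling to the theorem of Graham and Kleitman~\cite{GK73} on increasing trails. For Theorem~\ref{thm:harper} we generate the paths by fair coin tosses, and an integrality argument removes the error term. The probabilistic input there is the pairwise independence of random subproducts, which goes back to Erd\H os and R\'enyi~\cite{ER65}.

\section{Increasing paths and graph expansion}\label{sec:paths}

The statements in this section are deterministic. Let $S$ be a set of cardinality $s\ge2$. A {\em schedule} on $S$ is a sequence $(T_i,\sigma_i)_{i=1}^k$, where $T_i\subseteq S$ and $\sigma_i$ is a permutation of $T_i$. Its {\em load} is
$$
w\eqdef\frac1s\sum_{i=1}^k|T_i|.
$$
A set $I=\{i_1<\cdots<i_m\}\subseteq[k]$ is a {\em route} of length $m$ from $x$ to $y$ if there are points $x=x_0,x_1,\ldots,x_m=y$ with $x_{j-1}\in T_{i_j}$ and $x_j=\sigma_{i_j}(x_{j-1})$ for all $j\in[m]$. These points are determined by $x$ and $I$. The empty set is a route from $x$ to $x$.

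\begin{lemma}\label{lem:schedule}
For any permutations $\pi_1,\ldots,\pi_k$ of $V\supseteq S$ there is a schedule on $S$ of load at least $D(S)$ such that $\sigma_i(x)\in\{\pi_i(x),\pi_i^{-1}(x)\}$ for all $i\in[k]$ and $x\in T_i$.
\end{lemma}

\begin{proof}
There are $|S\cap\pi_i(S)|$ arcs $x\to\pi_i(x)$ with both ends in $S$. They form vertex-disjoint directed cycles (possibly loops) and directed paths. Include each cycle in $T_i$ and let $\sigma_i=\pi_i$ there. On a path $x_1\to\cdots\to x_m$, let $\sigma_i$ exchange $x_{2j-1}$ and $x_{2j}$ for $1\le j\le m/2$, and include these $2\lfloor m/2\rfloor\ge m-1$ points in $T_i$. Then $|T_i|\ge|S\cap\pi_i(S)|$.
\end{proof}

The next lemma is a counting version of the Graham-Kleitman theorem. Its proof uses the pedestrian argument for that theorem, which is attributed to Friedgut.

\begin{lemma}\label{lem:count}
If a schedule has load $w$ and $1\le r\le w$ is an integer, then there are at least $s(w/r)^r$ pairs $(x,I)$ such that $I$ is a route of length $r$ from $x$.
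\end{lemma}

\begin{proof}
Fix $J\subseteq[k]$ and put one pedestrian at each point of $S$. Go through $i\in J$ in increasing order, and at time $i$ send the pedestrian at $x$ to $\sigma_i(x)$, for all $x\in T_i$ simultaneously. There is always exactly one pedestrian at each point, so $\sum_{i\in J}|T_i|$ moves are made in total.

Any $r$ consecutive moves of one pedestrian give a pair $(x,I)$ as in the statement, with $I\subseteq J$. This pair identifies the pedestrian as the one who is at $x$ just before time $\min I$. A pedestrian who moves $m$ times gives at least $m-(r-1)$ pairs. Hence at least $\sum_{i\in J}|T_i|-(r-1)s$ pairs have $I\subseteq J$.

Now let $J$ contain each index independently with probability $p=r/w$. If $P$ is the total number of pairs, then taking expectations gives $p^rP\ge pws-(r-1)s=s$.
\end{proof}

When short routes never collide, we have the following exact bound.

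\begin{lemma}\label{lem:exact}
Let $r\ge10\log_2s$ be an integer. Suppose that, for every $x\in S$, distinct routes from $x$ of length at most $r$ end at distinct points. Then $w\le\log_2s$.
\end{lemma}

\begin{proof}
Let $X_0$ be uniform on $S$. At time $i\in[k]$, toss a fair coin if $X_{i-1}\in T_i$. Set $X_i=\sigma_i(X_{i-1})$ if a coin was tossed and shows heads, and $X_i=X_{i-1}$ otherwise. Every $X_i$ is uniform on $S$, so the expected number of tosses is $w$.

The times at which heads appear form a route $I$ from $x=X_0$. The pair $(x,I)$ determines the number of tosses $N=N(x,I)$, and $N\ge|I|$. Given $X_0=x$, each route $I$ from $x$ occurs with probability $2^{-N}$. Therefore
\begin{equation}\label{eq:tosses}
w=\frac1s\sum_{x\in S}\ \sum_{I\text{ a route from }x}N(x,I)\,2^{-N(x,I)}.
\end{equation}

Fix $x$ and put $a=\lfloor\log_2s\rfloor\ge1$. Since $j+1\le2^j$ for every integer $j$, we have $N\le a-1+2^{N-a}$. There are at most $s$ routes from $x$ of length at most $r$, and their probabilities sum to at most $1$. So they contribute at most $a-1+s2^{-a}$ to the inner sum in~\eqref{eq:tosses}.

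Cut a route of length $m>r$ into $\lceil m/r\rceil\le2m/r$ consecutive routes of length at most $r$. Each piece is determined by its two endpoints. Hence there are at most $s^{2m/r}\le2^{m/5}$ routes of length $m$ from $x$, and each has $N2^{-N}\le m2^{-m}$. Since $r\ge10$ and $s^2\le2^{m/5}$, the routes of length greater than $r$ contribute at most
$$
\sum_{m>r}m2^{-4m/5}\le\frac1{s^2}\sum_{m\ge11}m2^{-3m/5}<\frac1{s^2}.
$$

It follows that $2^as\big(w-(a-1)-s2^{-a}\big)<2^a/s\le1$. The left side is an integer because $sw$ is, so it is at most $0$. Finally, $a-1+s2^{-a}\le\log_2s$ by the concavity of $\log_2$ on $[2^a,2^{a+1}]$.
\end{proof}

\section{Increasing words in random permutations}\label{sec:words}

Under the sole assumption~\eqref{eq:uniform}, short routes can collide. We will show that not many of them collide at once. Call a sequence of sets {\em fresh} if each of its members has an element that belongs to no earlier member. We need an elementary bound, of a kind that is standard in extremal set theory.

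\begin{lemma}\label{lem:fresh}
Let $r,M\ge0$ be integers. A finite family $\F$ of sets of size at most $r$ that contains no fresh sequence of length $M+1$ has at most $\binom{r+M}r$ members.
\end{lemma}

\begin{proof}
We induct on $r+M$. The claim is clear if $\F\subseteq\{\emptyset\}$, which covers the cases $r=0$ and $M=0$. Otherwise choose $i\in I^*\in\F$. The members that omit $i$ contain no fresh sequence of length $M$, since $I^*$ could be appended to it. The sets $I\setminus\{i\}$ with $i\in I\in\F$ have size at most $r-1$ and contain no fresh sequence of length $M+1$. Thus $|\F|\le\binom{r+M-1}r+\binom{r+M-1}{r-1}=\binom{r+M}r$.
\end{proof}

For $x,y\in V$, let $\F_r(x,y)$ be the family of those $\{i_1<\cdots<i_r\}\subseteq[k]$ for which
\begin{equation}\label{eq:word}
y=\pi_{i_r}^{\pm1}\circ\cdots\circ\pi_{i_1}^{\pm1}(x)
\end{equation}
holds with some choice of signs.

\begin{lemma}\label{lem:multiplicity}
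Let $r\ge1$ satisfy $2^r\binom kr\le n^{1-\frac1{4r}}$. In an Alon-Roichman graph, with probability at least $1-n^{-2}$ we have $|\F_r(x,y)|\le2^{17r}$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
Put $q=16r$. If $|\F_r(x,y)|>2^{17r}$, then $\F_r(x,y)$ contains a fresh sequence $I_1,\ldots,I_q$ by Lemma~\ref{lem:fresh}. Fix $x$, $y$, a fresh sequence $I_1,\ldots,I_q$ of $r$-subsets of $[k]$, and signs for each $I_j$. We claim that the corresponding $q$ equations~\eqref{eq:word} all hold with probability $n^{-q}$.

Indeed, take $i\in I_q\setminus(I_1\cup\cdots\cup I_{q-1})$ and condition on all the permutations other than $\pi_i$. This decides the first $q-1$ equations. The last one involves $\pi_i$ exactly once, so it becomes $\pi_i(u)=v$ for certain known $u,v\in V$. By~\eqref{eq:uniform} its conditional probability is $1/n$, and the claim follows by induction. The probability of failure is therefore at most
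\[
n^2\left(\frac{2^r\binom kr}{n}\right)^{16r}\le n^{-2}.\qedhere
\]
\end{proof}

For the rest of the paper we write
$$
L=\log n,\qquad\lambda=\log\kappa,\qquad\Lambda=\lambda+\log\lambda+4.
$$
Since $\lambda\ge\log2$, we have $\max\{4,\lambda\}\le\Lambda\le2\lambda+4\le8\lambda$.

\begin{proposition}\label{prop:degree}
Assume that $L\ge4\Lambda$. With probability at least $1-\frac1n$, in an Alon-Roichman graph every set $S$ of size $s\ge2$ satisfies
$$
t\eqdef\frac{\log s}{L-2\Lambda}\le1\implies D(S)\lesssim\kappa^t\log s.
$$
\end{proposition}

\begin{proof}
Put $\rho=L/\Lambda\ge4$. We first check that Lemma~\ref{lem:multiplicity} applies to every integer $r\in[1,\rho-1]$. Let $\psi(u)=u\log(2e\kappa L/u)$. As $k\le\kappa L$, we have $2^r\binom kr\le e^{\psi(r)}$. The bounds on $\Lambda$ give
$$
\psi(\rho)=\rho\big(\lambda+\log(2e\Lambda)\big)\le\rho\big(\lambda+\log(16e\lambda)\big)\le\rho\Lambda=L,
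$$
and $\psi'(u)\ge\lambda+\log(2\Lambda)\ge\lambda+2\ge\Lambda/2$ for $0<u\le\rho$. Since $r(\rho-r)\ge\rho-1\ge\rho/2$,
$$
\psi(r)\le L-\frac{(\rho-r)\Lambda}2=L\left(1-\frac{\rho-r}{2\rho}\right)\le L\left(1-\frac1{4r}\right),
$$
as required. There are fewer than $n$ such $r$, so with probability at least $1-\frac1n$ the conclusion of Lemma~\ref{lem:multiplicity} holds for all of them. Assume that it does.

Given $S$, take the schedule of Lemma~\ref{lem:schedule}, and let $w$ be its load. Every route of length $r$ from $x$ to $y$ belongs to $\F_r(x,y)$. If $w\ge r$, Lemma~\ref{lem:count} therefore gives $s(w/r)^r\le s^22^{17r}$. Hence, whether or not $w\ge r$,
\begin{equation}\label{eq:moore}
D(S)\le w\le2^{17}rs^{1/r}\qquad\text{for every integer }r\in[1,\rho-1].
\end{equation}

If $\log s\le\rho-2$, take $r=\lceil\log s\rceil$ to get $D(S)\lesssim\log s$. Otherwise $t\Lambda=\frac{\log s}{\rho-2}>1$, and we take $r=\lfloor\rho\rfloor-1\ge\rho-2$. Using $\lambda^t\le1+t\lambda\le2t\Lambda$, we get from~\eqref{eq:moore} that
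\[
D(S)\lesssim\rho e^{t\Lambda}\le e^4\rho\,\kappa^t\lambda^t\lesssim\kappa^t\,\frac{\rho\log s}{\rho-2}\le2\kappa^t\log s.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:profile}}

For large sets we use the Alon-Roichman bound. Its usual proof needs only~\eqref{eq:uniform}, as we now recall.

\begin{lemma}\label{lem:spectral}
We always have $\Delta_G(S)\le1$. With probability at least $1-\frac1n$, an Alon-Roichman graph satisfies $\Delta_G(S)\le\sqrt{24L/k}$ for all $\emptyset\ne S\subsetneq V$.
\end{lemma}

\begin{proof}
Let $P_i$ be the permutation matrix of $\pi_i$, and let $Q$ be the orthogonal projection onto the constants. The symmetric matrices $Y_i=\frac12(P_i+P_i^*)-Q$ are independent, have mean zero by~\eqref{eq:uniform}, and have operator norm at most $1$. For such $n\times n$ matrices the matrix Hoeffding inequality~\cite[Thm.~1.3]{Tro12} gives
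$$
\Pr\Big[\big\|\textstyle\sum_iY_i\big\|\ge u\Big]\le2ne^{-u^2/(8k)}.
$$
If $s=|S|$ and $f=\mathbf 1_S-s/n$, then $\|f\|_2^2=s(1-s/n)$ and $\sum_i\langle Y_if,f\rangle=s(D(S)-ks/n)$. So $\Delta_G(S)\le\frac1k\|\sum_iY_i\|$ by~\eqref{eq:identity}. This proves the first assertion, and taking $u=\sqrt{24kL}$ proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that if $k\ge L$, then with probability at least $1-\frac2n$ we have $\Delta_G(S)\lesssim(\log s)/\sqrt{kL}$ whenever $2\le s=|S|\le n/2$. Lemma~\ref{lem:spectral} covers $s\ge n^{1/100}$. By~\eqref{eq:identity}, it remains to prove that with probability at least $1-\frac1n$,
\begin{equation}\label{eq:goal}
2\le s\le n^{1/100}\implies\left|D(S)-\frac{ks}n\right|\lesssim\sqrt{\frac kL}\,\log s.
\end{equation}
Note that $k/L\ge\kappa/3$.

Suppose first that $L\ge4\Lambda$. Then $k\le\kappa L\le Ln^{1/4}$, so $ks/n\lesssim1$. Proposition~\ref{prop:degree} applies with $t\le\frac1{50}$ and gives $D(S)\lesssim\sqrt\kappa\log s$. This proves~\eqref{eq:goal}.

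Suppose next that $L<4\Lambda$. Then $L<32\lambda$, so $k/L\gtrsim n^{1/32}$. For $x,y\in V$, the number $N_{xy}$ of indices $i$ with $\pi_i(x)=y$ is binomial with parameters $k$ and $1/n$. By Bernstein's inequality and a union bound, with probability at least $1-\frac1n$ all $x,y$ satisfy $|N_{xy}-k/n|\lesssim\sqrt{kL/n}+L$. Since $sD(S)=\sum_{x,y\in S}N_{xy}$, we obtain
\[
\left|D(S)-\frac{ks}n\right|\lesssim\sqrt{\frac kL}\cdot sL\left(\frac1{\sqrt n}+\sqrt{\frac Lk}\right)\lesssim\sqrt{\frac kL}\cdot Ln^{\frac1{100}-\frac1{64}}\lesssim\sqrt{\frac kL}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
As $\Delta_G(S)\le1$, we may assume that $k$ exceeds a large universal constant. Since $\kappa\le k+2$, we then have $\Lambda\le\frac54\log k\le L/4$, and so $L-2\Lambda\ge\log(n/k^3)$. Work on the events of Proposition~\ref{prop:degree} and Lemma~\ref{lem:spectral}, and put $s=|S|$.

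If $\theta<\frac12$, then $t\le\theta$ in Proposition~\ref{prop:degree}, so $D(S)\lesssim\kappa^\theta\log s$. Also $s\le\sqrt n$, so $ks/n\le1$. Now~\eqref{eq:profile} follows from~\eqref{eq:identity}. If $\theta=\frac12$, then $\log s\ge L/5$, and
\[
\Delta_G(S)\lesssim\sqrt{\frac Lk}\le\frac Lk\sqrt\kappa\lesssim\frac{\log s}k\sqrt\kappa.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:harper}}

Let $c_0>0$ be a small universal constant, and put $c=c_0/20$ and $r=\lfloor c_0L/\lambda\rfloor$. If $2\le s\le n^{c/\lambda}$, then $10\log_2s+1\le20\log s\le c_0L/\lambda$, so $r\ge10\log_2s$. We may assume that this range of $s$ is nonempty.

Let $W$ be the set of vectors $a\in\{-2,\ldots,2\}^k$ with at most $r$ nonzero entries. The function $u\mapsto u\log(4e\kappa L/u)$ increases on $(0,4\kappa L]$. Hence, if $c_0$ is small enough,
$$
|W|\le\sum_{j=0}^r\frac{(4\kappa L)^j}{j!}\le\left(\frac{4e\kappa L}r\right)^r\le\exp\left(\frac{c_0L}\lambda\left(\lambda+\log\frac{4e\lambda}{c_0}\right)\right)\le n^{1/4}.
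$$

Write $g^a=g_k^{a_k}\cdots g_1^{a_1}$. For $a,b\in W$ we have $\Pr[g^a=g^b]=1/n$ in each of the following cases.
\begin{enumerate}
\item[(i)] $a,b\in\{-1,0,1\}^k$, and $a,b$ have different supports.
\item[(ii)] $a\ne b$, and $n$ is coprime to $6$.
\end{enumerate}
In case (i), some $g_i$ occurs exactly once in the equation, with exponent $\pm1$. In case (ii), let $i$ be the largest index with $a_i\ne b_i$. After cancellation, the equation prescribes $g_i^{a_i-b_i}$ in terms of $g_1,\ldots,g_{i-1}$. Since $1\le|a_i-b_i|\le4$, the exponent is coprime to $n$, so the corresponding power map is a bijection of $\Gamma$.

Thus, with probability at least $1-|W|^2/n\ge1-n^{-1/2}$, we have $g^a\ne g^b$ for all pairs as in (i) and (ii). Assume this, and fix $S$ with $2\le s=|S|\le n^{c/\lambda}$.

In the schedule of Lemma~\ref{lem:schedule}, a route $I$ from $x$ ends at $g^ax$ for some $a\in\{-1,0,1\}^k$ with support $I$. By (i), Lemma~\ref{lem:exact} applies. It gives $D(S)\le\log_2s$, which is~\eqref{eq:harper} by~\eqref{eq:identity}.

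If $n$ is coprime to $6$, we use instead a schedule with $2k$ steps. Decompose the arcs $x\to g_ix$ inside $S$ into cycles and paths, as in Lemma~\ref{lem:schedule}. On a cycle, let $\sigma_{2i-1}(x)=g_ix$ and $\sigma_{2i}(x)=g_i^{-2}x$. On a path $x_1\to\cdots\to x_m$, let $\sigma_{2i-1}$ exchange the pairs $\{x_{2j-1},x_{2j}\}$ and let $\sigma_{2i}$ exchange the pairs $\{x_{2j},x_{2j+1}\}$. Let $T_{2i-1}$ and $T_{2i}$ be the sets on which these maps have been defined. Then $|T_{2i-1}|+|T_{2i}|=2|S\cap g_iS|$, so the load is $2D(S)$.

A route meets $\{2i-1,2i\}$ in $\emptyset$, $\{2i-1\}$, $\{2i\}$ or $\{2i-1,2i\}$. These steps multiply the current point by $g_i^{a_i}$. On a cycle, $a_i$ is $0,1,-2,-1$ respectively. At the point $x_j$ of a path, $a_i$ is $0,\eta,-\eta,2\eta$ respectively, where $\eta=(-1)^{j-1}$ (some of these options may be unavailable). In both cases the four integers are distinct. So two distinct routes from the same point have different vectors $a$, as one sees at the first $i$ where they differ. Routes of length at most $r$ have $a\in W$. By (ii) and Lemma~\ref{lem:exact} we get $2D(S)\le\log_2s$, which is~\eqref{eq:harper6}.

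Finally, let $\Gamma$ be Abelian, and for $j\le k$ consider the subcube
\begin{equation}\label{eq:cube}
C_j\eqdef\big\{g_1^{a_1}\cdots g_j^{a_j}:\ a\in\{0,1\}^j\big\}.
\end{equation}
If $j\le r$, then $|C_j|=2^j$ by (i). In that case $|C_j\cap g_iC_j|\ge2^{j-1}$ for $i\le j$, so $D(C_j)\ge j/2$. In $\mathbb F_2^d$ the set $C_j$ is a subgroup, so $D(C_j)\ge j$. These are the cases of equality.\qed

\section{Proof of Theorem~\ref{thm:large k}}

The point is that a small set uses few generators, and most of these satisfy no short relation with their predecessors. Put $\gamma=(\beta-\alpha)/2$ and $s_0=e^{c\sqrt L}$. We may assume that $s_0\ge2$. Define
$$
r=\lceil10\log_2s_0\rceil\qquad\text{and}\qquad m=\left\lfloor\frac{s_0^2}{1-\beta}\right\rfloor+1.
$$
Both $r$ and $\log(2m+1)$ are at most $C(\beta)\log s_0$ for some $C(\beta)>0$. Hence $(2m+1)^{2r}\le n^\gamma$ if $c=c(\alpha,\beta)$ is small enough.

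Given a sequence $(i_1,\ldots,i_q)$ of distinct indices, in any order, call the position $j$ {\em dependent} if $g_{i_j}$ is a product of at most $2r$ factors from $\{g_{i_1}^{\pm1},\ldots,g_{i_{j-1}}^{\pm1}\}$. The empty product is allowed. Call the other positions {\em free}. If $q\le m$, then conditionally on $g_{i_1},\ldots,g_{i_{j-1}}$ the position $j$ is dependent with probability at most $n^{\gamma-1}$. So the probability that some sequence of length $q\le m$ has more than $\beta q$ dependent positions is at most
$$
\min\left\{1,\sum_{q=1}^mk^q2^qn^{-(1-\gamma)\beta q}\right\}\le\min\left\{1,\sum_{q\ge1}(2n^{-\gamma})^q\right\}\le4n^{-\gamma}.
$$
Assume that there is no such sequence.

Fix $S$ with $2\le s=|S|\le s_0$. List the indices $i$ for which $S\cap g_iS\ne\emptyset$ as $i_1,\ldots,i_q$, in such a way that $b_j=|S\cap g_{i_j}S|$ is nonincreasing. All the $g_{i_j}$ lie in $SS^{-1}$, and a repeated value is dependent. Hence there are at most $s^2<(1-\beta)m$ free positions, which forces $q<m$. For each $u\le q$, at least $(1-\beta)u$ of the first $u$ positions are free. Summation by parts gives
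\begin{equation}\label{eq:free}
\sum_{j\text{ free}}b_j\ge(1-\beta)\sum_{j=1}^qb_j=(1-\beta)sD(S).
\end{equation}

Let $h_1,h_2,\ldots$ be the generators in the free positions, in order, and apply Lemma~\ref{lem:schedule} to them. Suppose that two distinct routes $I,I'$ of length at most $r$ have the same start and the same end. If they have the same largest element $j$, delete it from both. The shortened routes still have the same end, because $\sigma_j$ is injective. Repeating this, we may assume that $j=\max(I\cup I')$ belongs to only one of them. But then $h_j$ is a product of at most $2r$ factors from $\{h_1^{\pm1},\ldots,h_{j-1}^{\pm1}\}$, although its position is free. This contradiction shows that Lemma~\ref{lem:exact} applies. So the left side of~\eqref{eq:free} is at most $s\log_2s$, and the theorem follows from~\eqref{eq:identity}.\qed

\section{Lower bounds}

\begin{proposition}\label{prop:lower}
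\leavevmode
\begin{enumerate}
\item[(a)] Let $\Gamma$ be Abelian of order $n\ge256$ and let $k\le\sqrt n$. With probability at least $1-n^{-1/2}$, for every integer $1\le j\le\min\{k,\frac14\log_2n\}$ the random Cayley graph of $\Gamma$ has a set $S$ with $|S|=2^j$ and $\Delta_G(S)\ge\frac{\log_2|S|}{4k}$.
\item[(b)] Let $\Gamma=\mathbb F_2^d$ and $e^8\log n\le k\le n$. For every choice of $g_1,\ldots,g_k$, inequality~\eqref{eq:harper} fails for some $S$ with $2\le|S|\le n^{6/\log\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For the largest allowed $j$, the $2^j$ products in~\eqref{eq:cube} are distinct with probability at least $1-4^j/n\ge1-n^{-1/2}$. They are then distinct for all smaller $j$ as well. For $S=C_j$ we have $D(S)\ge j/2$ and $k|S|/n\le n^{-1/4}\le j/4$. Now apply~\eqref{eq:identity}.

(b) Here $8\le\lambda\le L$. Let $r=\lceil2L/\lambda\rceil\le4L/\lambda$, so that $2r\le L\le\min\{d,k\}$. Since $k/r\ge2k/L\ge\kappa$, we have $\binom kr\ge\kappa^r\ge n^2$. Hence two different $r$-subsets of $[k]$ give the same sum of generators, and so some $2r$ of the generators are linearly dependent. They lie in a subspace $S$ of dimension $2r-1$. Then $D(S)\ge2r>\log_2|S|$, while $2\le|S|\le2^{8L/\lambda}\le n^{6/\lambda}$.
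\end{proof}

\end{document}
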